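\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{\mathcal{O}}
\def\GG{\mathcal{G}}
\def\AA{\mathcal{A}}
\def\xx{{\boldsymbol x}}
\def\bb{{\boldsymbol \beta}}
\def\cc{{\boldsymbol c}}
\def\vv{{\boldsymbol v}}
\def\00{{\boldsymbol 0}}
\def\e{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tauberian theorems in a single direction]{Tauberian theorems for summability in a single direction with respect to analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}


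\begin{abstract}
Carrillo, Mozo-Fern\'andez and Sch\"afke proved that series which are summable with respect to non-equivalent analytic germs, in all but finitely many directions, can add up to zero only if they all converge. We show that one direction for each series is enough when no two germs have associated powers, and that this condition cannot be dropped. The theorem we prove contains theirs. We also treat arbitrary analytic relations under a separation condition, and show by an example that for those one direction is not enough.
\end{abstract}

\maketitle

\section{Introduction}

A tauberian theorem for a family of summation methods says that two different methods have only the convergent series in common. The model is the theorem of Ramis that a series in one variable which is $k$--summable for two values of $k$ converges. In several variables a method is given by a level $k>0$ together with a germ $P$ of analytic function. Monomials were studied by Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CDMS}, and general germs by Mozo-Fern\'andez and Sch\"afke \cite{MS}.

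Tauberian theorems for monomials appear in \cite{CM,C}. For two coordinate functions they are closely related to the convergence theorem of G\'erard and Sibuya for Pfaffian systems, see \cite{GS,Sanz,CM}. The strongest result we know of is due to Carrillo, Mozo-Fern\'andez and Sch\"afke \cite[Thm.~5.5]{CMS}: if $\hat f_j$ is $P_j$-$k_j$--summable, the couples $(P_j,1/k_j)$ are pairwise not equivalent and $\hat f_1+\cdots+\hat f_r=0$, then every $\hat f_j$ converges.

In that theorem each series must be summable in all but finitely many directions. In one variable such a hypothesis is unavoidable. In several variables it is a real restriction. For example, the expansion of $\sum_m x_2^m/(1+mx_1)$ in powers of $x_1$ is $1$--summable in half of the directions only, compare \cite[Section 2]{CM}.

The purpose of this article is to remove the hypothesis. Call two germs \emph{commensurable} if a power of one is a unit times a power of the other. We prove that, for pairwise incommensurable germs, the conclusion holds as soon as each $\hat f_j$ is summable in \emph{one} direction. The directions, the levels and the number of series are arbitrary, so the sums need not have any common domain. Finitely many singular directions are required only of a series that competes with one of higher level in a commensurable germ (Theorem \ref{main}). Example \ref{sharp} shows that this requirement cannot be omitted. We also show that the sum is exactly as divergent as its most divergent term (Theorem \ref{growth}).

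In \cite{CMS} the need for analogous statements about products is pointed out. We prove that a divergent $P$-$k$--summable series is analytically transcendental over summable series of other types, provided the couples satisfy a separation condition (Theorem \ref{nonlinear}). The condition is automatic for monomials and for irreducible germs. We do not know whether it can be removed in general. Here the finiteness of the set of singular directions is needed (Example \ref{product}).

With a single direction there is no Stokes phenomenon to exploit, and the Phragm\'en--Lindel\"of argument of \cite{CMS} is not available. We measure divergence on a scale adapted to the given series, which may be finer than every Gevrey scale. A harmonic measure estimate shows that the divergence of a series summable in $P$ is carried by high powers of $P$. We then show that high powers of incommensurable germs cannot cancel. This second step keeps from \cite{CMS} the idea of grouping the series that become indistinguishable after blowing up, and it is organized along a tree of Puiseux expansions as in \cite{KL}.

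The article is arranged as follows. Section \ref{S2} contains two lemmas on polynomials. Section \ref{S3} introduces the scales of growth and proves the formal non-cancellation result. Section \ref{S4} recalls summability in a germ and relates it to these scales. The main theorem is proved in Section \ref{S5}, and Section \ref{S6} deals with nonlinear relations.

\section{Remarks on polynomials}\label{S2}

We fix $d\geq2$, coordinates $\xx=(x_1,\xx')$ on $\C^d$ and a complex Banach space $E$. We write $\OO=\C\{\xx\}$, and $\OO_b(D_\rho^d,E)$ for the space of bounded holomorphic $E$-valued maps on the polydisk of radius $\rho$. A \emph{germ} is a nonzero $P\in\OO$ with $P(\00)=0$, and $\ord P$ is its order at the origin. The letter $C$ denotes constants that may change from line to line but never depend on the indices $n,m,N,\bb$.

The norm $\|H\|$ of a polynomial is the sum of the norms of its coefficients. By Cauchy's inequalities, for each ball $B$ there is $C$ such that
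\begin{equation}\label{norms}
C^{-N}\|H\|\leq\sup_{\cc\in B}\|H(\cc)\|\leq C^N\|H\|\qquad\text{if }\deg H\leq N.
\end{equation}
In particular, a fixed translation changes $\|H\|$ by a factor of at most $C^N$. The first lemma is a classical category argument.

\begin{lema}\label{Baire}
Let $H_N$, $N\geq0$, be $E$-valued polynomials on $\C^d$ with $\deg H_N\leq N$, and let $b_{i,N}>0$ for $i\geq1$. Assume that for each $\cc$ in a nonempty open set there is $i$ such that $\|H_N(\cc)\|\leq b_{i,N}$ for all $N$. Then there are $i$ and $C$ such that $\|H_N\|\leq C^Nb_{i,N}$ for all $N$.
\end{lema}

\begin{proof}
The points $\cc$ that work for a given $i$ form a closed set. By Baire's theorem one of these sets contains a ball, and \eqref{norms} applies.
\end{proof}

A \emph{profile} is a function $\kappa:\C\to[0,\infty)$ with finite support. We put $|\kappa|=\sum_c\kappa(c)$. For $\eta>0$, let $V_N(\kappa,\eta)$ be the vector space of polynomials in $E[c]$ that have degree at most $(|\kappa|+\eta)N$ and vanish at each $a\in\C$ to order at least $(\kappa(a)-\eta)N$. The next lemma says that polynomials with different profiles cannot cancel to high order at a point, or at infinity. It is a quantitative relative of the Wronskian bounds for sums of powers in \cite{NS}.

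\begin{lema}\label{Pade}
Let $\kappa_1,\dots,\kappa_r$ be distinct profiles, $\mu\geq0$ and $\e>0$. Consider one of the following situations:
\begin{enumerate}
\item[(a)] $\kappa_i(c_0)=\mu$ for all $i$, and $\Pi_N$ keeps the terms of exponent at most $(\mu+\e)N$ in the expansion of a polynomial in powers of $c-c_0$.
\item[(b)] $|\kappa_i|=\mu$ for all $i$, and $\Pi_N$ keeps the terms of exponent at least $(\mu-\e)N$ in the expansion in powers of $c$.
\end{enumerate}
Then there are $\eta,C>0$ such that, for all large $N$ and all $M_i\in V_N(\kappa_i,\eta)$,
$$\max_i\|M_i\|\leq C^N\|\Pi_N(M_1+\cdots+M_r)\|.$$
\end{lema}

\begin{proof}
Take an integer $D\geq\mu+1$ and $\eta\leq1$. In case (b), the map $M\mapsto c^{DN}M(1/c)$ sends $V_N(\kappa_i,\eta)$ to $V_N(\kappa_i^*,\eta)$, where $\kappa_i^*(0)=D-\mu$ and $\kappa_i^*(a)=\kappa_i(1/a)$ for $a\neq0$. The $\kappa_i^*$ are distinct, so (b) follows from (a). In case (a) we may assume $c_0=0$. We may also assume $E=\C$, by applying a linear form of norm one that attains the norm of the largest coefficient of the $M_i$.

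Let $Z$ be the set of nonzero points in the supports of the $\kappa_i$. For $\eta N\geq1$ write
$$M_i=c^{b}B_i(c)\prod_{a\in Z}(1-c/a)^{n_{i,a}},$$
where $b$ and $n_{i,a}$ are the least non-negative integers that are at least $(\mu-\eta)N$ and $(\kappa_i(a)-\eta)N$, respectively. Then $b\leq\mu N$, $|n_{i,a}-\kappa_i(a)N|\leq\eta N$ and $\deg B_i\leq(\#Z+2)\eta N$. Normalize so that $\max_i\|B_i\|=1$. Then $\|M_i\|\leq C^N$. Put $G=c^{-b}\sum_iM_i=\sum_m G_mc^m$. It is enough to prove that $\sum_{m\leq\e N}|G_m|\geq e^{-3N}/2$.

The functions $u_i(c)=\sum_{a\in Z}\kappa_i(a)\log|1-c/a|$ are harmonic near $0$, and $u_i-u_{i'}$ is not constant for $i\neq i'$. Fix $\rho\in(0,1]$ such that $|u_i|\leq1$ and $\sum_{a\in Z}|\log|1-c/a||\leq1$ for $|c|\leq\rho$. On this disk
\begin{equation}\label{terms}
e^{N(u_i-\eta)}|B_i|\leq|c^{-b}M_i|\leq e^{N(u_i+\eta)}|B_i|,
\end{equation}
so $|G|\leq e^{2N}$ if $\eta\leq1/2$ and $N$ is large. Fix $0<\delta\leq\rho/2$ with $(\delta/\rho)^\e\leq e^{-6}$. Cauchy's inequalities give $\sum_{m>\e N}|G_m|\delta^m\leq2e^{-4N}$. Hence it suffices to find $c$ with $|c|\leq\delta$ and $|G(c)|\geq e^{-3N}$.

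Choose $\binom r2+1$ points $z_l$ with $|z_l|<\delta$, and $\tau\in(0,1]$, such that for each pair $i\neq i'$ the values of $u_i-u_{i'}$ at these points are at mutual distances greater than $6\tau$. Choose closed disks $\Delta_l\subset\{|c|<\delta\}$ centered at $z_l$ on which $|u_i-u_i(z_l)|\leq\tau/2$ for all $i$. By \eqref{norms} there is $C_1$, independent of $\eta$, such that $\max_{\Delta_l}|B_i|\geq e^{-C_1\eta N}\|B_i\|$. We now fix $\eta=\tau/(C_1+2)$.

Discard the $i$ with $B_i=0$ and put $s_{i,l}=u_i(z_l)+N^{-1}\log\|B_i\|$. For each pair $i\neq i'$ there is at most one $l$ with $|s_{i,l}-s_{i',l}|\leq3\tau$. So there is an $l$ for which this happens for no pair. Let $i$ maximize $s_{i,l}$, and note that $s_{i,l}\geq-1$. Let $c\in\Delta_l$ maximize $|B_i|$. By \eqref{terms},
$$|c^{-b}M_i(c)|\geq e^{N(s_{i,l}-\tau/2-(C_1+1)\eta)}\geq e^{-5N/2},\qquad |c^{-b}M_{i'}(c)|\leq e^{N(s_{i,l}-5\tau/2+\eta)}\quad(i'\neq i).$$
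Thus the $i$th term exceeds each of the others by a factor of at least $e^{\tau N}$, and $|G(c)|\geq e^{-3N}$ for large $N$.
\end{proof}

\section{Growth of formal series in an analytic germ}\label{S3}

A \emph{weight} is a non-decreasing unbounded function $L:[1,\infty)\to[1,\infty)$ such that $L(e^u)$ is concave in $u$. We put $L(0)=L(1)$ and $\lambda_L=\lim_{N\to\infty}L(N)/\log N\in[0,\infty)$. By concavity, for each $\lambda>\lambda_L$ there is $C$ such that
\begin{equation}\label{weight}
\lambda_L\log N\leq L(N),\qquad L(N')\leq L(N)+\lambda\log(N'/N)+C,\qquad 1\leq N\leq N'.
\end{equation}
For $\hat f\in E[[\xx]]$ with homogeneous components $H_N$, let
$$\sigma_L(\hat f)=\limsup_{N\to\infty}\frac{\log^+\|H_N\|}{NL(N)}.$$
Since $L$ is unbounded, factors $C^N$ do not affect this number. It is invariant under linear changes of coordinates and vanishes for convergent series. Moreover $\sigma_L(\hat f+\hat g)\leq\max\{\sigma_L(\hat f),\sigma_L(\hat g)\}$. For $L(N)=1+\log N$ it is the Gevrey order of $\hat f$. Slower weights detect divergent series of Gevrey order zero.

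\begin{lema}\label{adapted}
Let $\hat f_1,\dots,\hat f_r$ have finite Gevrey order and suppose that one of them diverges. Then there is a weight $L$ with $\max_j\sigma_L(\hat f_j)=1$.
\end{lema}

\begin{proof}
The sequence $y_N=\max_jN^{-1}\log^+\|H_{j,N}\|$, $N\geq1$, is unbounded and is $O(1+\log N)$. Call $(a,b)$ admissible if $a\geq1$, $b\geq0$ and $y_N\leq a+b\log N$ for all $N$. Let $L(t)$ be the infimum of $a+b\log t$ over the admissible pairs. Then $L$ is a weight and $y_N\leq L(N)$. If $\limsup y_N/L(N)<\vartheta<1$, then $y_N\leq\vartheta L(N)+C$ for some $C\geq1$. So $(\vartheta a+C,\vartheta b)$ is admissible whenever $(a,b)$ is. This gives $L\leq\vartheta L+C$, which is impossible since $L$ is unbounded.
\end{proof}

\begin{defi}
Let $P$ be a germ of order $p$ and let $\sigma>0$. We write $\hat f\in\GG_L(P,\sigma)$ if for every $\sigma'>\sigma$ there are $\rho,C>0$ and $f_n\in\OO_b(D_\rho^d,E)$ such that
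$$\hat f=\sum_{n\geq0}f_nP^n,\qquad\|f_n\|\leq Ce^{\sigma'pnL(n)}.$$
Two germs $P,Q$ are \emph{commensurable} if $P^a=UQ^b$ for some positive integers $a,b$ and some unit $U\in\OO$.
\end{defi}

The following proposition involves no summability. For a set of indices $J$ we write $\hat f_J=\sum_{j\in J}\hat f_j$.

\begin{prop}\label{formal}
Let $\hat f_j\in\GG_L(P_j,\sigma)$ for $j=1,\dots,r$, and assume that $\sigma_L(\hat f_1+\cdots+\hat f_r)<\sigma$. Then $\sigma_L(\hat f_K)<\sigma$ for every class $K\subseteq\{1,\dots,r\}$ of the relation ``$P_i$ is commensurable with $P_j$''.
\end{prop}

\begin{proof}
\emph{Step 1. Restriction to a plane.} Put $p_j=\ord P_j$. After a linear change of coordinates, $P_j(x_1,\00)$ has order $p_j$ for all $j$. Each $P_j$ is then a unit times a product of powers of distinct irreducible Weierstrass polynomials $W_1,\dots,W_s$ in $x_1$. The discriminant of $W_1\cdots W_s$ is a nonzero element of $\C\{\xx'\}$. Fix $\vv\in\C^{d-1}$ at which its lowest homogeneous part does not vanish. By Puiseux's theorem there are $q\geq1$ and distinct series $\phi_a\in\C\{t\}$ such that
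$$P_j(y,t^q\vv)=U_j(y,t)\prod_a(y-\phi_a(t))^{m_{ja}},\qquad\sum_am_{ja}=p_j,$$
with units $U_j$. We have $\ord\phi_a\geq q$ because $P_j$ has order $p_j$. Each $\phi_a$ is a simple root of exactly one $W_i(y,t^q\vv)$. Therefore $P_i$ and $P_j$ are commensurable if and only if $m_{ia}/p_i=m_{ja}/p_j$ for all $a$.

\smallskip
\emph{Step 2. A tree.} A \emph{vertex} is a pair $\omega=(\phi,w)$, where $w\geq q$ is an integer and $\phi\in t^q\C[t]$ has degree less than $w$. Its \emph{child at} $c_0\in\C$ is $(\phi+c_0t^w,w+1)$. The vertices form a connected tree with root $(0,q)$. For $\hat f\in E[[\xx]]$ put
$$\hat f^\omega=\hat f(\phi(t)+ct^w,t^q\vv)=\sum_NF_N^\omega(c)t^N,\qquad\sigma^\omega(\hat f)=\limsup_{N\to\infty}\frac{\log^+\|F_N^\omega\|}{NL(N)}.$$
Here $\deg F_N^\omega\leq N$. The factorization in Step 1 gives $P_j^\omega=t^{\nu_j}(Q_j(c)+O(t))$, with
$$\nu_j=\sum_am_{ja}\min\{w,\ord(\phi_a-\phi)\},\qquad Q_j=\mathrm{const}\cdot\prod_{\phi_a\equiv\phi\bmod t^w}(c-\phi_{a,w})^{m_{ja}},$$
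where $\phi_{a,w}$ is the coefficient of $t^w$ in $\phi_a$. Define the \emph{height} and the \emph{profile} of $j$ at $\omega$ by
$$h_j^\omega=\nu_j/p_j,\qquad\kappa_j^\omega(a)=\ord_aQ_j/\nu_j\quad(a\in\C).$$
On passing to the child $\omega'$ at $c_0$, the number $\nu_j$ increases by $\ord_{c_0}Q_j$, and this is also the degree of the new $Q_j$. Hence
\begin{equation}\label{heights}
h_j^{\omega'}=h_j^\omega\,(1+\kappa_j^\omega(c_0)),\qquad h_j^\omega=h_j^{\omega'}\,(1-|\kappa_j^{\omega'}|).
\end{equation}
Commensurable germs have the same heights and profiles. Conversely, suppose that $h_i^\omega=h_j^\omega$ at all vertices. At the vertices given by long truncations of $\phi_a$, the height of $j$ increases by $m_{ja}/p_j$ at each step. So $P_i$ and $P_j$ are commensurable.

\smallskip
\emph{Step 3. Main parts.} Fix $\omega$, $j$ and $\eta>0$. We claim that there is $\sigma_1<\sigma$ such that the coefficients of $\hat f_j^\omega$ can be written, for large $N$, as
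\begin{equation}\label{mainpart}
F_{j,N}^\omega=M_{j,N}+S_{j,N},\qquad M_{j,N}\in V_N(\kappa_j^\omega,\eta),\qquad\|S_{j,N}\|\leq e^{\sigma_1NL(N)/h_j^\omega}.
\end{equation}
We drop the index $j$. Let $g=\deg Q$ and $\eta_1=\min\{1/2,\eta/(2g+1)\}$. Choose $\sigma'>\sigma$ with $\sigma'(1-\eta_1)<\sigma$, and a corresponding expansion $\hat f=\sum f_nP^n$. Put $\tilde P=t^{-\nu}P^\omega$, and let $T_{n,m}(c)$ be the coefficient of $t^m$ in $f_n^\omega\tilde P^n$. Then $F_N^\omega=\sum_{\nu n+m=N}T_{n,m}$.

The series $\tilde P$ is the product of $g$ factors of the form $c-\chi(t)$ and a series whose coefficient of $t^m$ has degree at most $m$. So $\deg T_{n,m}\leq gn+m$. Since $\tilde P\equiv Q\bmod t$, the polynomial $Q^{n-m}$ divides $T_{n,m}$ when $m\leq n$. Cauchy's inequalities for $|c|\leq1$ and small $t$ give $\|T_{n,m}\|\leq C^{n+m+1}e^{\sigma'pnL(n)}$.

If $m\leq\eta_1N$, then $n\leq N/\nu$ and $n-m\geq N/\nu-2\eta_1N$, so $T_{n,m}\in V_N(\kappa,\eta)$. Let $M_N$ be the sum of these terms. The remaining terms have $pn\leq(1-\eta_1)N/h$. This proves \eqref{mainpart} for any $\sigma_1$ with $\sigma'(1-\eta_1)<\sigma_1<\sigma$.

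\smallskip
\emph{Step 4. Propagation.} We say that a nonempty set $J$ \emph{cancels at} $\omega$ if the heights $h_j^\omega$, $j\in J$, have a common value $h$ and $\sigma^\omega(\hat f_J)<\sigma/h$. The \emph{blocks} of $J$ at $\omega$ are the sets of indices in $J$ that have the same profile at $\omega$. We claim:

\smallskip
\noindent$(*)$ \emph{Suppose that all $j\in J$ have the same height $h$ at $\omega$, and that $J$ cancels at $\omega$ or at an adjacent vertex. Then every block of $J$ at $\omega$ cancels at $\omega$.}
\smallskip

Let $F_N^\omega$ now denote the coefficients of $\hat f_J^\omega$. We first show that the profiles of the blocks are in one of the two situations of Lemma \ref{Pade}, with
\begin{equation}\label{jet}
\|\Pi_NF_N^\omega\|\leq e^{\sigma_2NL(N)/h}\quad\text{for some }\sigma_2<\sigma\text{ and all large }N.
\end{equation}
Let $\omega'$ be the vertex at which $J$ cancels, and let $h'$ be the common height there. There is $\sigma_0<\sigma$ such that $\|F_N^{\omega'}\|\leq Ce^{\sigma_0NL(N)/h'}$ for all $N$. There are three cases.

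If $\omega'=\omega$, we use situation (a) with $\mu=0$, $\e=1$ and $c_0$ outside the supports of the profiles.

Suppose that $\omega'$ is the child of $\omega$ at $c_0$. By \eqref{heights}, all $\kappa_j^\omega(c_0)$, $j\in J$, have the same value $\mu$, and $h'=(1+\mu)h$. The series $\hat f_J^{\omega'}$ is obtained from $\hat f_J^\omega$ by replacing $c$ with $c_0+ct$. So the coefficient of $(c-c_0)^b$ in $F_N^\omega$ equals the coefficient of $c^b$ in $F^{\omega'}_{N+b}$. For $b\leq(\mu+\e)N$ its norm is at most
$$C^N\exp\Big(\sigma_0\,\frac{1+\mu+\e}{1+\mu}\,\frac{NL(N)}h\Big),$$
by \eqref{weight}. For small $\e$ this gives \eqref{jet} in situation (a).

Suppose that $\omega$ is the child of $\omega'$ at $c_0$. By \eqref{heights}, all $|\kappa_j^\omega|$, $j\in J$, have the same value $\mu<1$, and $h'=(1-\mu)h$. The coefficient of $c^b$ in $F_N^\omega$ equals the coefficient of $(c-c_0)^b$ in $F^{\omega'}_{N-b}$. For $b\geq(\mu-\e)N$ its norm is at most
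$$C^N\exp\Big(\sigma_0\,\frac{1-\mu+\e}{1-\mu}\,\frac{NL(N)}h\Big).$$
For small $\e$ this gives \eqref{jet} in situation (b).

Now take the number $\eta$ provided by Lemma \ref{Pade} and apply \eqref{mainpart}. For a block $I$ with profile $\kappa_I$, the polynomial $M_{I,N}=\sum_{j\in I}M_{j,N}$ belongs to $V_N(\kappa_I,\eta)$. Also $\sum_IM_{I,N}=F_N^\omega-\sum_{j\in J}S_{j,N}$. By \eqref{mainpart}, \eqref{jet} and Lemma \ref{Pade}, there is $\sigma_3<\sigma$ such that $\|M_{I,N}\|\leq e^{\sigma_3NL(N)/h}$ for large $N$. Adding the $S_{j,N}$, $j\in I$, we get $\sigma^\omega(\hat f_I)<\sigma/h$. This proves $(*)$.

\smallskip
\emph{Step 5. Conclusion.} At the root all heights equal $q$. There the only nonzero coefficients of a series with homogeneous components $H_N$ are $F_{qN}(c)=H_N(c,\vv)$. So the hypothesis implies that $\{1,\dots,r\}$ cancels at the root.

Fix a class $K$. Among the unions of classes that contain $K$ and cancel at some vertex, let $J$ be minimal. Blocks are unions of classes. Let $\omega$ be any vertex at which $J$ cancels. By $(*)$ and minimality, $J$ is a single block at $\omega$. By \eqref{heights}, the elements of $J$ then have a common height at each adjacent vertex. By $(*)$ and minimality again, $J$ cancels at each adjacent vertex. Since the tree is connected, $J$ cancels at every vertex. In particular its elements have the same height everywhere, so $J=K$ by Step 2.

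Thus $K$ cancels at the root. Let $H_N$ be the homogeneous components of $\hat f_K$. For each $c\in\C$ there is $i\geq1$ such that $\|H_N(c,\vv)\|\leq i\,e^{\sigma(1-1/i)NL(N)}$ for all $N$. This holds for all $\vv$ in a nonempty open set, and Lemma \ref{Baire} gives $\sigma_L(\hat f_K)<\sigma$.
\end{proof}

\section{Summability in an analytic germ}\label{S4}

We recall the description of $P$-$k$--summability that we need, see \cite{MS} and \cite[Remark 4.4(2), Prop.~4.6]{CMS}. Let $p=\ord P$ and choose linear coordinates in which $P(x_1,\00)$ has order $p$. Let $\mathsf Q$ and $\mathsf R$ be the quotient and remainder operators of the Weierstrass division by $P$. They are bounded on the space of bounded holomorphic maps on a suitable polydisk \cite[Prop.~3.3]{CMS}. Each $\hat f\in E[[\xx]]$ has the expansion
\begin{equation}\label{expansion}
\hat f=\sum_{n\geq0}f_nP^n,\qquad f_n=\mathsf R\mathsf Q^n\hat f.
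\end{equation}
This is the expansion of \cite{MS,CMS} for a linear form $\ell$ whose smallest coefficient is the first one.

The series $\hat f$ is \emph{$P$-$k$--summable in the direction $\theta$}, written $\hat f\in E\{\xx\}^P_{1/k,\theta}$, if and only if there is $\rho>0$ such that $\sum f_n\tau^n$ has coefficients in $\OO_b(D_\rho^d,E)$ and is $k$--summable in the direction $\theta$ in that Banach space. Explicitly, $\|f_n\|\leq C^{n+1}n^{n/k}$, and the Borel transform
$$g(\xi)=\sum_{n\geq0}\frac{f_n\,\xi^n}{\Gamma(1+n/k)}$$
extends holomorphically to an infinite sector bisected by $\theta$, where $\|g(\xi)\|\leq Ce^{C|\xi|^k}$. The bound on the $f_n$ implies that $\hat f$ has Gevrey order at most $1/(kp)$. The series is \emph{$P$-$k$--summable}, written $\hat f\in E\{\xx\}^P_{1/k}$, if it is so in all directions but finitely many mod $2\pi$, the \emph{singular} ones.

As in \cite{CMS}, the couples $(P,1/k)$ and $(Q,1/l)$ are \emph{equivalent} if $P^a=UQ^b$ for a unit $U$ and positive integers $a,b$ with $a/k=b/l$. This is the same as saying that $P$ and $Q$ are commensurable and $k\ord P=l\ord Q$.

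We use two classical facts in one variable, see \cite[Thm.~5.1]{CMS}. A $k$--summable series converges if it has no singular direction, and also if its Gevrey order is less than $1/k$.

\begin{lema}\label{arcs}
Let $\hat f\in E\{\xx\}^P_{1/k,\theta}$, and let $\gamma:(\C,0)\to(\C^d,\00)$ be holomorphic with $P(\gamma(t))=at^\nu+O(t^{\nu+1})$, $a\neq0$. Then $\hat f\circ\gamma$ is $k\nu$--summable in every direction $\vartheta$ with $\arg a+\nu\vartheta\equiv\theta\bmod2\pi$.
\end{lema}

\begin{proof}
Let $f(\tau,\xx)$ be the $k$--sum of $\sum f_n(\xx)\tau^n$. The map $f(P(\gamma(t)),\gamma(t))$ is defined on a sector bisected by $\vartheta$ of opening greater than $\pi/(k\nu)$. There it differs from $s_N=\sum_{n<N}(f_nP^n)\circ\gamma$ by at most $C^{N+1}N^{N/k}|t|^{\nu N}$. The $s_N$ are bounded by $C^{N+1}N^{N/k}$ on a fixed disk. So the same estimate holds with $s_N$ replaced by its Taylor polynomial of degree less than $\nu N$, which is that of $\hat f\circ\gamma$. This is a Gevrey asymptotic expansion of order $1/(k\nu)$.
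\end{proof}

\begin{lema}\label{exact}
A divergent $\hat f\in E\{\xx\}^P_{1/k}$ has Gevrey order exactly $1/(k\ord P)$.
\end{lema}

\begin{proof}
By Lemma \ref{Baire} with $b_{i,N}=i^{N+1}$, there is $\cc$ such that $P(t\cc)$ has order $p=\ord P$ and $\hat f(t\cc)$ diverges. This series is $kp$--summable by Lemma \ref{arcs}, so its Gevrey order is not less than $1/(kp)$.
\end{proof}

The next proposition is the only place in the proof of the main theorem where summability in a single direction is used.

\begin{prop}\label{key}
Let $L$ be a weight and $\sigma>0$. If $\hat f\in E\{\xx\}^P_{1/k,\theta}$ and $\sigma_L(\hat f)\leq\sigma$, then $\hat f\in\GG_L(P,\sigma)$.
\end{prop}

\begin{proof}
Let $\sigma<\sigma_1<\sigma_2<\sigma'$. In \eqref{expansion} write $f_n=\sum_\bb f_{n,\bb}\xx^\bb$, and put $m=|\bb|$. It suffices to prove that
\begin{equation}\label{goal}
\|f_{n,\bb}\|\leq C^{n+m+1}e^{\sigma_2pnL(n)}.
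\end{equation}
Indeed, we can then sum over $\bb$ on a small polydisk and absorb $C^n$ into $e^{(\sigma'-\sigma_2)pnL(n)}$.

If $\sigma_2p\lambda_L\geq1/k$, then \eqref{goal} follows from $\|f_n\|\leq C^{n+1}n^{n/k}$ and \eqref{weight}. So assume that $\sigma_2p\lambda_L<1/k$. Put $s=\sigma_1p$ and fix $\lambda>\lambda_L$ with $s\lambda\leq1/k$.

The lowest homogeneous part of $P$ contains $x_1^p$. Hence $\mathsf R$ does not lower the order of a series, and $\mathsf Q$ lowers it by at most $p$. It follows that $f_{n,\bb}$ depends only on the Taylor polynomial of $\hat f$ of degree $pn+m$. Applying the bounded operators $\mathsf Q$ and $\mathsf R$ to this polynomial, we get
\begin{equation}\label{crude}
\|f_{n,\bb}\|\leq C^{n+m+1}e^{(sn+\sigma_1m)L(pn+m)}.
\end{equation}
Define $\eta>0$ by $\sigma_1(p+\eta)=\sigma_2p$. For $m\leq\eta n$, \eqref{crude} and \eqref{weight} give \eqref{goal}. It remains to treat the case $m>\eta n$.

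Fix $\bb$ with $m\geq1$, and let $g_\bb(\xi)=\sum_nf_{n,\bb}\xi^n/\Gamma(1+n/k)$ be the coefficient of $\xx^\bb$ in $g(\xi)$. Put
$$R=\delta\,m^{1/k}e^{-sL(m)},$$
where $\delta\in(0,1]$ will be chosen independently of $\bb$. We have $L(pn+m)\leq L(m)+\lambda\log(1+pn/m)+C$ and $m\log(1+pn/m)\leq pn$. Since $s\lambda\leq1/k$, \eqref{crude} gives, for all $n$,
$$\frac{\|f_{n,\bb}\|R^n}{\Gamma(1+n/k)}\leq C^{n+m}\delta^ne^{\sigma_1mL(m)}\frac{(m+pn)^{n/k}}{\Gamma(1+n/k)}\leq C_0^{n+m}\delta^ne^{\sigma_1mL(m)}.$$
In the last step we used $x^a\leq\Gamma(1+a)e^x$ for $x,a\geq0$. The constant $C_0\geq1$ does not depend on $\delta$, and we take $\delta=1/(2C_0)$. Then $g_\bb$ is holomorphic near the disk $|\xi|\leq R$, and
$$\log\|g_\bb(\xi)\|\leq C_1mL(m)\quad\text{if }|\xi|\leq R,\qquad\log\|g_\bb(\xi)\|\leq C_1m\quad\text{if }\xi\in[0,Re^{i\theta}].$$
The second inequality comes from the exponential bound on $g$, Cauchy's inequalities in $\xx$, and $R^k\leq m$.

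Slit the disk along the segment $[0,Re^{i\theta}]$. The map $\zeta=(\xi e^{-i\theta}/R)^{1/2}$ sends the slit disk onto the upper half of the unit disk. So the harmonic measure of the circle $|\xi|=R$ in the slit disk is
$$\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\leq2|\zeta|.$$
As $\log\|g_\bb\|$ is subharmonic, we conclude that $\log\|g_\bb(\xi)\|\leq3C_1m$ for $|\xi|\leq R/L(m)^2$. By Cauchy's inequalities,
$$\|f_{n,\bb}\|\leq e^{3C_1m}\,\delta^{-n}\,\frac{\Gamma(1+n/k)}{m^{n/k}}\,\big(L(m)^2e^{sL(m)}\big)^n.$$
For $n<m/\eta$ the fraction is at most $C^{n+1}$. Moreover $L(m)^2e^{sL(m)}\leq Ce^{\sigma_2pL(m)}$. Finally $nL(m)\leq nL(n)+C(n+m)$: this is clear if $m\leq n$ or $n=0$, and otherwise it follows from \eqref{weight} and $n\log(m/n)\leq m$. This proves \eqref{goal}.
\end{proof}

\section{Tauberian properties in a single direction}\label{S5}

We begin with the quantitative statement.

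\begin{teor}\label{growth}
Let $P_1,\dots,P_r$ be pairwise incommensurable germs, and let $\hat f_j\in E\{\xx\}^{P_j}_{1/k_j,\theta_j}$ for some $k_j>0$ and $\theta_j\in\R$. If $L$ is a weight for which all $\sigma_L(\hat f_j)$ are finite, then
$$\sigma_L(\hat f_1+\cdots+\hat f_r)=\max_j\sigma_L(\hat f_j).$$
In particular, the Gevrey order of the sum is the largest of the Gevrey orders of its terms.
\end{teor}

\begin{proof}
Let $\sigma$ be the maximum. We may assume $\sigma>0$. By Proposition \ref{key}, $\hat f_j\in\GG_L(P_j,\sigma)$ for all $j$. If the left side were less than $\sigma$, Proposition \ref{formal} would give $\sigma_L(\hat f_j)<\sigma$ for all $j$.
\end{proof}

We now come to the main result.

\begin{teor}\label{main}
Let $(P_j,1/k_j)$, $j=1,\dots,r$, be pairwise non-equivalent couples. For each $j$, let $\hat f_j\in E[[\xx]]$ be $P_j$-$k_j$--summable in at least one direction. Assume that $\hat f_i$ has only finitely many singular directions whenever there is $j$ such that
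\begin{equation}\label{compete}
P_j\text{ is commensurable with }P_i\quad\text{and}\quad k_i\ord P_i<k_j\ord P_j.
\end{equation}
If $\hat f_1+\cdots+\hat f_r$ converges, then all the $\hat f_j$ converge.

In particular, if the germs $P_j$ are pairwise incommensurable, summability of each $\hat f_j$ in one direction is sufficient.
\end{teor}

\begin{proof}
Suppose that some $\hat f_j$ diverges. By Lemma \ref{adapted} there is a weight $L$ with $\max_j\sigma_L(\hat f_j)=1$. By Proposition \ref{key}, $\hat f_j\in\GG_L(P_j,1)$ for all $j$. The sum converges, so its value of $\sigma_L$ is $0$. Proposition \ref{formal} gives $\sigma_L(\hat f_K)<1$ for every class $K$.

Take a class containing an index with $\sigma_L=1$. It must contain at least two such indices, say $i$ and $j$. Put $p_i=\ord P_i$ and $p_j=\ord P_j$. The two couples are not equivalent, so we may assume that $k_ip_i<k_jp_j$. Then \eqref{compete} holds, and $\hat f_i$ is a divergent $P_i$-$k_i$--summable series. By Lemma \ref{exact} its Gevrey order is $1/(k_ip_i)$. Together with $\sigma_L(\hat f_i)=1$, this forces $\lambda_L\geq1/(k_ip_i)$. But $\hat f_j$ has Gevrey order at most $1/(k_jp_j)$. Hence $\sigma_L(\hat f_j)\leq k_ip_i/(k_jp_j)<1$, a contradiction.
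\end{proof}

When all the series have finitely many singular directions we recover \cite[Thm.~5.5]{CMS}. The following consequence sharpens \cite[Remark 5.6(2)]{CMS}.

\begin{coro}
Let $P_1,\dots,P_r$ be pairwise incommensurable. For all levels $k_j$ and directions $\theta_j$, the sum of the spaces $E\{\xx\}^{P_j}_{1/k_j,\theta_j}$ is direct modulo $E\{\xx\}$. In particular,
$$E\{\xx\}^{P_1}_{1/k_1,\theta_1}\cap E\{\xx\}^{P_2}_{1/k_2,\theta_2}=E\{\xx\}.$$
\end{coro}

\begin{eje}\label{sharp}
Neither hypothesis of Theorem \ref{main} can be omitted. Let $\hat e(t)=\sum_{n\geq0}(-1)^nn!\,t^{n+1}$ be Euler's series. It is $1$--summable, and its sum in the direction $0$ has a $1$--Gevrey expansion on $|\arg t|<\pi$. So it is also $k$--summable in the direction $0$ for $1/2<k<1$.

(1) For any germ $P$ and any such $k$, the divergent series $\hat e(P)$ belongs to $\C\{\xx\}^P_{1/k,0}\cap\C\{\xx\}^P_1$. The couples $(P,1/k)$ and $(P,1)$ are not equivalent. Thus the assumption attached to \eqref{compete} is needed, even if the series of higher level has a single singular direction.

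(2) The series $\hat e(x_1x_2)$ is $x_1x_2$-$1$--summable. It is also $1$--Gevrey in $x_1$, with coefficients holomorphic in $x_2$. Thus summability in one direction cannot be replaced by the corresponding Gevrey bound, even for only one of the series.
\end{eje}

\section{Tauberian properties for nonlinear relations}\label{S6}

In this section $E=\C$. We start in one variable. Let $\AA$ be the sheaf, on the circle of directions, of holomorphic functions having an asymptotic expansion. Let $\AA^{k}$ be the subsheaf of functions that are exponentially flat of order $k$, and put $\AA^\infty=0$. The sums of a $k$--summable series define a global section of $\AA/\AA^k$. We use the relative Watson lemma of Malgrange and Ramis \cite{MR}: \emph{if $1/2<k<k'\leq\infty$, then $\AA^k/\AA^{k'}$ has no nonzero section on a closed arc of length $\pi/k$.}

The proof of the next lemma follows the way Stokes phenomena are used in \cite{RSS,LSS} to prove analytic transcendence.

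\begin{lema}\label{onevar}
Let $\hat f,\hat g_1,\dots,\hat g_r\in t\C[[t]]$ be summable of levels $k_0,k_1,\dots,k_r>1/2$. Assume that $\hat f$ and $\hat g_j$ have no common singular direction when $k_j=k_0$. Let $F\in\C\{t,y,z_1,\dots,z_r\}$ satisfy $F(t,\hat f,\hat g)=0$ and $\partial_yF(t,\hat f,\hat g)\neq0$, where $\hat g=(\hat g_1,\dots,\hat g_r)$. Then $\hat f$ converges.
\end{lema}

\begin{proof}
Otherwise $\hat f$ has a singular direction $\theta$. Let $l_1<\cdots<l_m$ be the distinct levels, and put $l_{m+1}=\infty$. Fix a sign and a small $\e>0$. Let $\theta_i=\theta\pm\e$ if $l_i=k_0$, and $\theta_i=\theta+\e$ otherwise. These directions are not singular. The closed arcs $I_i$ of center $\theta_i$ and length $\pi/l_i$ satisfy $I_1\supset\cdots\supset I_m$. Let $I_0$ be the whole circle.

For $0\leq i\leq m$, define a section $\Phi_i$ of $\AA/\AA^{l_{i+1}}$ on $I_i$ as follows. In $F$, replace each series of level $l_{i'}$ with $i'\leq i$ by its sum in the direction $\theta_{i'}$, and each of the other series by its global section. The local representatives of $\Phi_0$ have zero $1/l_1$--Gevrey expansion, so $\Phi_0=0$. If $\Phi_{i-1}=0$, then $\Phi_i$ is a section of $\AA^{l_i}/\AA^{l_{i+1}}$ on $I_i$, and it vanishes by the relative Watson lemma. Hence $\Phi_m=0$.

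We obtain $F(t,f^+,g)=F(t,f^-,g)=0$ near the direction $\theta$, where $f^\pm$ are the sums of $\hat f$ in the directions $\theta\pm\e$. The vector $g$ is the same in both equations, because $\theta$ is not singular for the $\hat g_j$ of level $k_0$. Subtracting,
$$(f^+-f^-)\int_0^1\partial_yF\big(t,f^-+u(f^+-f^-),g\big)\,du=0.$$
The integral is asymptotic to $\partial_yF(t,\hat f,\hat g)\neq0$, so $f^+=f^-$. These two functions then glue to a $k_0$--sum of $\hat f$ in the direction $\theta$, a contradiction.
\end{proof}

Given a holomorphic $\gamma:(\C,0)\to(\C^d,\00)$ and positive integers $w_1,\dots,w_d$, consider the family of arcs
$$\gamma_\cc(t)=\gamma(t)+(c_1t^{w_1},\dots,c_dt^{w_d}),\qquad\cc\in\C^d.$$
For $\hat h=\sum h_\bb\xx^\bb$ we have $\hat h\circ\gamma_\cc=\sum H_N(\cc)t^N$, where $H_N$ is a polynomial of degree at most $N$. Moreover $h_\bb$ is the coefficient of $\cc^\bb$ in $H_N$ for $N=\sum w_i\beta_i$. So $\hat h\neq0$ implies that some $H_N\neq0$. By Lemma \ref{Baire}, $\hat h$ converges if $\hat h\circ\gamma_\cc$ converges for all $\cc$ in a nonempty open set. For a germ $P_j$ we write $P_j\circ\gamma_\cc=t^{\nu_j}(Q_j(\cc)+O(t))$ with $Q_j\neq0$.

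\begin{defi}
The couple $(P_0,1/k_0)$ is \emph{separated} from $(P_1,1/k_1),\dots,(P_r,1/k_r)$ if there is one family $\gamma_\cc$ such that, for every $j\geq1$, either $k_j\nu_j\neq k_0\nu_0$ or the rational function $Q_j^{\nu_0}/Q_0^{\nu_j}$ is not constant. The couples with $j\geq1$ need not be distinct.
\end{defi}

\begin{teor}\label{nonlinear}
Let $\hat f\in\C\{\xx\}^{P_0}_{1/k_0}$ and $\hat g_j\in\C\{\xx\}^{P_j}_{1/k_j}$, $j=1,\dots,r$, be series without constant term. Assume that $(P_0,1/k_0)$ is separated from the other couples. If there is $F\in\C\{\xx,y,z_1,\dots,z_r\}$ with
$$F(\xx,\hat f,\hat g)=0\qquad\text{and}\qquad F(\xx,y,\hat g)\neq0\ \text{ in }\C[[\xx,y]],$$
then $\hat f$ converges.
\end{teor}

\begin{proof}
Since $F(\xx,\hat f+y,\hat g)\neq0$, we may replace $F$ by one of its derivatives in $y$ and assume that $\hat A=\partial_yF(\xx,\hat f,\hat g)\neq0$. Take a separating family. Replacing $t$ by a power of $t$, we may assume that all $k_j\nu_j>1/2$.

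If no $Q_j$ vanishes at $\cc$, Lemma \ref{arcs} shows that $\hat f\circ\gamma_\cc$ and $\hat g_j\circ\gamma_\cc$ are summable of levels $k_0\nu_0$ and $k_j\nu_j$. Suppose that they have a common singular direction $\vartheta$. Then $\arg Q_0(\cc)+\nu_0\vartheta$ is singular for $\hat f$, and $\arg Q_j(\cc)+\nu_j\vartheta$ is singular for $\hat g_j$. Hence $Q_j(\cc)^{\nu_0}/Q_0(\cc)^{\nu_j}$ lies on one of finitely many rays, which do not depend on $\cc$. If $k_j\nu_j=k_0\nu_0$, this function is not constant, and the open mapping theorem confines $\cc$ to a nowhere dense set.

So there is a nonempty open set of $\cc$ for which $\hat A\circ\gamma_\cc\neq0$ and Lemma \ref{onevar} applies to $F(\gamma_\cc(t),y,z)$. For these $\cc$ the series $\hat f\circ\gamma_\cc$ converges. Therefore $\hat f$ converges.
\end{proof}

\begin{coro}\label{cases}
In Theorem \ref{nonlinear}, separation may be replaced by the condition that $(P_0,1/k_0)$ is not equivalent to any of the other couples, in each of the following cases:
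\begin{enumerate}
\item All the $P_j$ are quasi-homogeneous polynomials for the same positive integer weights, for instance monomials.
\item $P_0$ is a power of an irreducible germ, and $P_1,\dots,P_r$ are arbitrary.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Take $\gamma=0$ and the given weights, so that $Q_j=P_j$. If $k_j\nu_j=k_0\nu_0$ and $P_j^{\nu_0}/P_0^{\nu_j}$ is constant, then the two couples are equivalent.

(2) Write $P_0=W^{m_0}$ and $P_j=W^{m_j}S_j$, where $W$ is irreducible and does not divide $S_j$. Choose $\gamma$ with $W\circ\gamma=0$ and $S_j\circ\gamma\neq0$ for all $j$. Take all $w_i$ equal to a large integer $w$. The order $\nu$ in $t$ of $W\circ\gamma_\cc$ is at least $w$, and
$$k_j\nu_j-k_0\nu_0=(k_jm_j-k_0m_0)\nu+k_j\ord(S_j\circ\gamma).$$
For large $w$ this vanishes only if $k_jm_j=k_0m_0$ and $S_j$ is a unit. In that case the two couples are equivalent.
\end{proof}

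For example, take divergent summable series without constant term, one for each of $r$ pairwise non-equivalent couples. Suppose that the germs are all monomials, or all irreducible. By induction on $r$, these series satisfy no nontrivial analytic relation over $\OO$.

It would be natural to expect a common generalization of Theorems \ref{main} and \ref{nonlinear}. The following example shows that Theorem \ref{nonlinear} is false for summability in one direction, already for three linear germs.

\begin{eje}\label{product}
Let $a_m=2^{2^m}$ and $\e_m=\exp(-a_m^{3/4})$ for $m\geq1$. Suppose that $b_m$ are elements of a Banach space with $\|b_m\|\leq C\exp(-a_m^{3/4}/2)$. On the half-plane $\operatorname{Re}t\geq0$, the $n$th derivative of $\sum_mb_me^{-a_mt}$ is bounded by $C^{n+1}n!^{4/3}$. So this function has a Gevrey expansion of order $1/3$ on a sector of opening $\pi$, and the expansion is $2$--summable in the direction $0$. Let $\hat f(t)$, $\hat g(t)$ and $\hat h(t,x)$ be the expansions obtained, respectively, for
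$$b_m=\e_m,\qquad b_m=\e_m^2,\qquad b_m=\e_m\sum_{l<m}\e_le^{-a_lx}\in\OO_b(D_1,\C).$$
The last choice is allowed because the sum over $l$ is bounded by $C\exp(a_m^{1/2})$ for $|x|<1$. Splitting the double sum over $(m,l)$ according to $l=m$, $l<m$ and $l>m$, we find
$$\hat g(x_1+x_2)=\hat f(x_1)\hat f(x_2)-\hat h(x_1,x_2)-\hat h(x_2,x_1).$$
Each of the four series on the right is $x_1$-$2$--summable or $x_2$-$2$--summable in the direction $0$. The left side is $(x_1+x_2)$-$2$--summable in the direction $0$, and its couple is separated from the other two. Yet $\hat g$ diverges. Indeed, its $n$th coefficient has modulus at least $\e_m^2a_m^n/n!$ for every $m$. For $n=\lfloor a_m^{3/4}\rfloor$ this is at least $e^{-2n-2}n^{4n/3}/n!$.
\end{eje}

\begin{nota}
Separation is stronger than non-equivalence. Consider the four germs $(x_2-x_1-ax_1^2)(x_2+x_1-bx_1^2)$, $a,b\in\{0,1\}$, with a common level. Along any family $\gamma_\cc$, one of $x_2\pm x_1$ has order at most that of $x_1$. Changing the corresponding parameter then affects neither $\nu_j$ nor $Q_j$, so none of the four couples is separated from the other three. Theorem \ref{main} applies to these germs. Whether Theorem \ref{nonlinear} holds for them, and for all non-equivalent couples, is left open here.
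\end{nota}

\end{document}
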